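\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainquestion}{Main Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\val}{val}

\title{On the Construction of Series-Parallel Tropical Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tropical linear spaces, or valuated matroids, are the common object behind
matroid subdivisions, degenerations of linear spaces and gross substitutes
valuations. Those with the largest number of vertices are the series-parallel
ones. Speyer proved that every space built from hyperplanes by dualization and
transverse intersection is series-parallel, and conjectured that every
series-parallel space can be built in this way.

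We disprove the conjecture. In rank $4$ on $8$ elements we give an entire cone of
series-parallel spaces, none of which is a nontrivial stable sum or stable
intersection. Some of them are realizable, but almost all are realizable over no
field. We also show that all series-parallel spaces of rank $r$ on $n$ elements
are realizable exactly when $\min(r,n-r)\le 3$, find a series-parallel
combinatorial type with no realizable member, and build series-parallel cones of
dimension $\Omega(n^4)$, whereas the tropical Grassmannian has dimension $O(n^2)$.
\end{abstract}

\section{Introduction}

Valuated matroids were introduced by Dress and Wenzel \cite{DW} to record the
valuations of the maximal minors of a matrix. In tropical geometry they are the
Pl\"ucker vectors of tropical linear spaces, and they induce the regular
subdivisions of the hypersimplex into matroid polytopes \cite{Speyer}. In
economics they appear as the restrictions of gross substitutes valuations to
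bundles of a fixed size \cite{Murota}.

One class of these spaces plays the role of the objects in general position.
Speyer \cite{Speyer} showed that the subdivision induced by a valuated matroid of
rank $r$ on $n$ elements has at most $\binom{n-2}{r-1}$ maximal cells, with
equality exactly when all of them are series-parallel matroids. The space is then
called \emph{series-parallel}. Hasani \cite{Hasani} recently extended the bound to
non-regular subdivisions.

\paragraph{The construction problem.}
Speyer's main source of series-parallel spaces is a recursive construction. He
calls a space \emph{constructible} if it is obtained from tropical hyperplanes by
repeated dualization and transverse intersection. He proved that constructible
spaces are series-parallel and conjectured the converse \cite{Speyer}.
Constructible spaces come from matrices over valued fields, so the conjecture
predicts that every series-parallel space is \emph{realizable}.

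Two lines of work support this prediction. Speyer and Williams \cite{SW}, and
independently Arkani-Hamed, Lam and Spradlin \cite{ALS}, proved that all positive
tropical Pl\"ucker vectors are realizable. The generic ones among them are
series-parallel. Fink and Olarte \cite{FO} proved that a valuated matroid is the
vector of tropical minors of a matrix whenever all its maximal cells are
transversal matroids. As we explain below, this covers the series-parallel spaces
of rank or corank at most three.

The standard non-realizable spaces do not bear on the conjecture. They have a cell
such as the Fano or non-Pappus matroid \cite{SS,HJJS}, which is not
series-parallel. The known cones of very large dimension are likewise built around
a large sparse paving cell \cite{Pendavingh}. We know of no earlier
counterexample.

\paragraph{Construction problems and trees.}
Analogous questions for gross substitutes have negative answers
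\cite{BPL,Tran,HLSV}. We borrow the method of Balkanski and Paes Leme \cite{BPL},
who showed that some substitutes are not positive combinations of matroid rank
functions. Following Hirai and Murota \cite{HM}, they attach a tree to each set of
items. They then fix the shapes of all the trees and solve the linear
\emph{integrability conditions} that tie the trees together. The result is a
polyhedral cone, and a certificate assembled from local relations shows that a
point of this cone is out of reach of the building blocks.

In a series-parallel space every tree is binary and every cell is realizable over
every field. No single tree or cell looks exceptional, so the issue is how they
fit together.

\begin{center}
\emph{Can a space whose cells are all series-parallel be built from hyperplanes?}
\end{center}

\paragraph{Our results.}
In general it cannot. We describe a system of trees in rank $4$ on $8$ elements,
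determine its cone, and show that every point of the cone is series-parallel. No
point of it is a nontrivial stable sum or stable intersection of any two valuated
matroids (Theorem~\ref{thm:main}). The conjecture therefore fails even if
transversality is dropped, and even up to combinatorial type.

Realizability neither follows from being series-parallel nor repairs the
conjecture. Our cone contains a point realizable over $\mathbb{Q}((t))$, while its
generic points are realizable over no field (Proposition~\ref{prop:cube}).

Three further results measure the extent of the failure. All series-parallel
spaces of rank $r$ on $n$ elements are realizable if and only if
$\min(r,n-r)\le3$, so eight elements are needed for a non-realizable example
(Theorem~\ref{thm:threshold}). In rank $4$ on $13$ elements there is a regular
series-parallel subdivision that no realizable space induces
(Theorem~\ref{thm:type}). Finally, for $n=2r$ there are series-parallel cones of
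dimension $\Omega(n^4)$, while the constructible spaces lie in a set of dimension
$n^2/4+1$ (Theorem~\ref{thm:dimension}). None of the proofs uses a computer.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation and gives a test for being
series-parallel. Section~\ref{sec:blocks} states the question precisely and treats
small rank. Section~\ref{sec:counter} contains the counterexample, and
Section~\ref{sec:beyond} the three further results. Section~\ref{sec:conclusion}
lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the matroid terminology of \cite{Oxley}. The ground set $E$ has $n$
elements, and $Sab$ stands for $S\cup\{a,b\}$.

\paragraph{Valuated matroids.}
A \emph{quartet over} a set $S\in\binom{E}{r-2}$ consists of four distinct
elements $a,b,c,d\notin S$. A function $\nu:\binom Er\to\R$ is a \emph{valuated
matroid} of rank $r$ if, for every quartet, the largest of
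\begin{equation}\label{eq:sums}
\nu(Sab)+\nu(Scd),\qquad \nu(Sac)+\nu(Sbd),\qquad \nu(Sad)+\nu(Sbc)
\end{equation}
occurs at least twice. This is the opposite sign convention to \cite{Speyer}. We
identify a tropical linear space with its valuated matroid, and we assume
$1\le r\le n-1$. Rank $1$ gives the \emph{points} and rank $n-1$ the
\emph{hyperplanes}.

\paragraph{Affine transformations and cells.}
For $w\in\R^E$ let $\nu^w(B)=\nu(B)+\sum_{e\in B}w_e$. We call $\nu^w$ an
\emph{affine transformation} of $\nu$; adding a constant is a special case. It
shifts the three sums in \eqref{eq:sums} equally. The maximizers of $\nu^w$ are
the bases of a matroid $M_w(\nu)$, called a \emph{cell} of $\nu$. The polytopes of
the cells subdivide the hypersimplex, and the maximal cells are the connected ones
\cite{Speyer}.

\paragraph{Realizability.}
We say that $\nu$ is \emph{realizable} if there are a field with a real valuation
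$\val$ and an $r\times n$ matrix over it whose minor on the columns $B$ has
valuation $-\nu(B)$ for every $B$. Deleting an element preserves realizability.
The valuated matroids realizable over valued extensions of the trivially valued
field $\mathbb C$ form the \emph{tropical Grassmannian}, a fan of dimension
$r(n-r)+1$ \cite{SS}.

\subsection{Tree structures}

A quartet has the \emph{split} $ab|cd$ if the first sum in \eqref{eq:sums} is
strictly smaller than the other two. For each $S$, the splits are those of a tree
with leaves $E\setminus S$ \cite{SS,HM}. The \emph{tree structure} of $\nu$ is the
list of all its splits. It determines whether any two sums in \eqref{eq:sums} are
equal, and if not, which is larger.

The valuated matroids with a given tree structure therefore form a relatively open
polyhedral cone. Its defining equations are the integrability conditions. Two
valuated matroids have the same tree structure exactly when they induce the same
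subdivision \cite{OPS}.

\subsection{Series-parallel valuated matroids}

A connected matroid on at least two elements is series-parallel exactly when it
has no minor $U_{2,4}$ or $M(K_4)$. It is then the cycle matroid of a graph with
no $K_4$ minor \cite{Oxley}. A valuated matroid is \emph{series-parallel} if all
its connected cells are. Every cell is a direct sum of minors of a connected cell,
so this is the same as asking that no cell have either forbidden minor. The
following test refers only to the trees.

\begin{lemma}\label{lem:test}
A valuated matroid $\nu$ is series-parallel if both of the following hold.
\begin{itemize}
\item[(a)] Every quartet has a split.
\item[(b)] Every six-element set $T\subseteq E$ contains two elements $a,b$ such
that every quartet $\{a,b,c,d\}\subseteq T$, over any $S$, has the split $ab|cd$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be a minor of $M_w(\nu)$ with ground set $T$. There is a set $S$ disjoint
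from $T$ such that $Y\subseteq T$ is a basis of $N$ exactly when $S\cup Y$
maximizes $\nu^w$. If $N=U_{2,4}$, the three sums of the quartet $T$ over $S$ are
equal, contrary to (a).

Suppose that $N=M(K_4)$. Take $a,b$ from (b) and extend them to a basis
$\{a,b,e\}$ of $N$. The matroid $N/e$ has no loops and no three parallel elements.
Hence two of the three remaining elements, say $c$ and $d$, form a basis of $N$
with $e$. Both $Seab$ and $Secd$ maximize $\nu^w$, so $ab|cd$ is not a split over
$Se$. This contradicts (b).
\end{proof}

\section{Which spaces can be built from hyperplanes?}\label{sec:blocks}

We consider three operations on valuated matroids with ground set $E$.
\begin{itemize}
\item \textbf{Duality.} $\nu^*(B)=\nu(E\setminus B)$. The cells of $\nu^*$ are the
duals of the cells of $\nu$, so duality preserves being series-parallel.
\item \textbf{Stable sum.} For positive ranks with $r_1+r_2<n$,
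\[
(\nu_1\vee\nu_2)(B)=\max\{\nu_1(B_1)+\nu_2(B_2): B=B_1\sqcup B_2,\ |B_1|=r_1,\ |B_2|=r_2\}.
\]
\item \textbf{Stable intersection.} $\nu_1\wedge\nu_2=(\nu_1^*\vee\nu_2^*)^*$.
\end{itemize}
Call $\nu$ \emph{stably constructible} if it is obtained from points and
hyperplanes by these operations. A transverse intersection is a special case of a
stable intersection \cite{Speyer}. Hence every space that is constructible in
Speyer's sense is stably constructible, and his conjecture would answer the
following question positively.

\begin{mainquestion}
Is every series-parallel valuated matroid stably constructible? Is it at least
realizable?
\end{mainquestion}

The second part is weaker than the first, by the following standard fact. Its
proof is in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:realizable}
Every stably constructible valuated matroid lies in the tropical Grassmannian.
\end{lemma}

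We will also use Murota's convolution theorem \cite[Chapter 6]{Murota}. Write
$\chi$ for indicator vectors. For valuated matroids $\nu_1,\nu_2$, the function
\[
f(y)=\max\{\nu_1(B_1)+\nu_2(B_2):\chi_{B_1}+\chi_{B_2}=y\}
\]
has the following exchange property. If $f(y)$ and $f(z)$ are finite and
$y_b>z_b$, then some $c$ with $y_c<z_c$ satisfies
\begin{equation}\label{eq:exchange}
f(y)+f(z)\le f(y-\chi_b+\chi_c)+f(z+\chi_b-\chi_c).
\end{equation}
In particular, the restriction of $f$ to $0/1$ vectors is a valuated matroid. The
theorem remains true when $\nu_1$ has an additional element that is a loop, that
is, when $\nu_1=-\infty$ on the sets containing that element.

\subsection{Small rank}

The positive side is a direct consequence of two known theorems.

\begin{proposition}\label{prop:small}
If $\min(r,n-r)\le3$, then every series-parallel valuated matroid of rank $r$ on
$n$ elements is stably constructible.
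\end{proposition}

\begin{proof}
By duality we may assume that $n-r\le3$. Bondy \cite{Bondy} proved that the cycle
matroid of a graph is transversal unless the graph contains a subdivision of
$K_4$, or of a cycle of length $k\ge3$ with all edges doubled. The doubled cycle
has corank $k+1\ge4$. So all connected cells of $\nu$ are transversal.

Fink and Olarte \cite{FO} proved that such a $\nu$ is given by an $r\times n$
matrix over $\R\cup\{-\infty\}$: the value $\nu(B)$ is the maximum weight of a
perfect matching between the rows and $B$. Since $\nu$ is finite, replacing
$-\infty$ by a sufficiently negative number changes no value. Then $\nu$ is the
stable sum of the rows.
\end{proof}

\section{A series-parallel space that cannot be constructed}\label{sec:counter}

In this section the rank is $4$ and $E=P_1\cup P_2\cup P_3\cup P_4$, where
$P_i=\{i,i'\}$. The letters $i,j,k,l$ always denote $1,2,3,4$ in some order.

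We first prescribe the trees and find their cone. We then rule out a decomposition
by examining one cell, which is chosen according to the supposed decomposition.
Last, we combine six local relations into a certificate of non-realizability.

\subsection{The trees and their cone}

Let $\T$ be the following list of splits.
\begin{itemize}
\item[(T1)] In a quartet that contains a pair $P_i$, that pair is split from the
other two elements.
\item[(T2)] Any other quartet has one element from each pair, and $S$ meets two
different pairs $P_i,P_j$. Its elements from $P_i\cup P_j$ are split from its
elements from $P_k\cup P_l$.
\end{itemize}
Thus each tree has six leaves, arranged in three cherries. For four numbers $x_i$
and six numbers $s_{ij}=s_{ji}$, define $\nu_{x,s}$ by Figure~\ref{fig:nu}.

\begin{figure}[h]
\centering
\begin{tabular}{l|c|c}
The set $B$ & number of sets & $\nu_{x,s}(B)$\\\hline
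has one element from each pair & $16$ & $0$\\
contains exactly one pair, $P_i$ & $48$ & $-x_i$\\
equals $P_i\cup P_j$ & $6$ & $-x_i-x_j-s_{ij}$
\end{tabular}
\caption{The function $\nu_{x,s}$.}\label{fig:nu}
\end{figure}

\begin{lemma}\label{lem:cone}
The valuated matroids with tree structure $\T$ are exactly the affine
transformations of the functions $\nu_{x,s}$ with all $x_i>0$ and all $s_{ij}>0$.
All of them are series-parallel, and their set is closed under duality.
\end{lemma}

\begin{proof}
Let all parameters be positive. Write $\nu_{x,s}=-g-\sigma$, where
$g(B)=\sum_{P_i\subseteq B}x_i$ and $\sigma$ is $s_{ij}$ on $P_i\cup P_j$ and zero
elsewhere. A pair that is not contained in a quartet contributes equally, through
$g$, to the three sums of that quartet.

Consider a quartet $\{i,i',c,d\}$. The two sums that separate $i$ from $i'$ are
equal, because exchanging $i$ and $i'$ preserves $\nu_{x,s}$. The function
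$\sigma$ vanishes on their terms, and the third sum is smaller by at least $x_i$.
For a quartet as in (T2), $g$ contributes equally to all three sums, and
$P_i\cup P_j$ is the only one of the six sets on which $\sigma$ is nonzero. Hence
$\nu_{x,s}$ is a valuated matroid with tree structure $\T$.

Conversely, let $\nu$ have tree structure $\T$. For a triple
$Y\subseteq E\setminus P_i$, the equations in (T1) say that $\nu(Yi)-\nu(Yi')$
does not change when one element of $Y$ is replaced. So this difference is
constant, and after an affine transformation it is zero for every $i$. Now
$\nu(B)$ depends only on the numbers $|B\cap P_i|$.

Let $h_{ik}$ be the value on the sets that contain $P_i$, miss $P_k$, and meet
each of the other two pairs once. The equations in (T2) are
\begin{equation}\label{eq:int}
h_{ik}+h_{jl}=h_{il}+h_{jk}.
\end{equation}
So $d_{kl}=h_{ik}-h_{il}$ does not depend on the choice of $i\notin\{k,l\}$.
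Computing all three terms with the same $i$ gives $d_{jk}+d_{kl}=d_{jl}$.
Therefore $d_{kl}=\beta_k-\beta_l$ for some numbers $\beta_1,\dots,\beta_4$.

Add the weight $\beta_k$ to both elements of $P_k$, for every $k$, and subtract a
constant so that $\nu(\{1,2,3,4\})=0$. Then $h_{ik}$ no longer depends on $k$, so
$\nu=\nu_{x,s}$ for some real $x$ and $s$. The strict inequalities in (T2) give
$s_{ij}>0$. The split $ii'|j'l$ over $\{j,k\}$ gives $-x_i-x_j<-x_j$, that is,
$x_i>0$.

Any six elements include a pair, so Lemma~\ref{lem:test} applies. Finally, the
indicator of $B\cap P_i=\emptyset$ equals $1-|B\cap P_i|$ plus the indicator of
$P_i\subseteq B$. Hence $\nu_{x,s}^*$ is an affine transformation of
$\nu_{x,s^*}$, where $s^*_{ij}=s_{kl}$.
\end{proof}

Each parameter is a difference between two sums in \eqref{eq:sums}, so it is
unchanged by affine transformations. The cone therefore has dimension $10+8=18$.
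The tropical Grassmannian has dimension $17$.

\subsection{Ruling out a decomposition}

A stable sum can be recognized in its cells.

\begin{lemma}\label{lem:local}
Let $\nu=\nu_1\vee\nu_2$, and suppose that $M=M_w(\nu)$ has no coloop. Then
$\max\nu^w=\max\nu_1^w+\max\nu_2^w$. Consequently $M$ is the matroid union of
$M_w(\nu_1)$ and $M_w(\nu_2)$.
\end{lemma}

\begin{proof}
Since $\nu^w=\nu_1^w\vee\nu_2^w$, we may take $w=0$. Let $m=\max\nu$ and let $f$
be the convolution in \eqref{eq:exchange}. Suppose that $f(y)>m$ for some $y$, and
choose such a $y$ with as few coordinates equal to $2$ as possible. It has at
least one, say $y_b=2$. Let $z$ be the indicator vector of a basis of $M$ that
avoids $b$.

The element $c$ given by \eqref{eq:exchange} has $y_c=0$ and $z_c=1$. Then
$z+\chi_b-\chi_c$ is a $0/1$ vector, so its value is at most $m=f(z)$. It follows
that $f(y-\chi_b+\chi_c)\ge f(y)>m$, contrary to the choice of $y$.

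Thus $m=\max f=\max\nu_1+\max\nu_2$. The bases of $M$ are therefore exactly the
disjoint unions of a maximizer of $\nu_1$ and a maximizer of $\nu_2$.
\end{proof}

Let $M$ be the union of two matroids with rank functions $\rho_1,\rho_2$, and put
$\rho=\rho_1+\rho_2$. The matroid union theorem \cite{Oxley} says that $I$ is
independent in $M$ exactly when $\rho(Y)\ge|Y|$ for all $Y\subseteq I$. Hence
\begin{equation}\label{eq:union}
\rho(I)\ge|I|\ \text{ for independent } I,\qquad
\rho(C)=|C|-1\ \text{ for every circuit } C.
\end{equation}
Decompositions of a single binary matroid as a union were studied by Cunningham
\cite{Cunningham}. Here the point is that one decomposition has to serve several
cells at once.

\begin{theorem}\label{thm:main}
Every valuated matroid with tree structure $\T$ is series-parallel, and is neither
a stable sum nor a stable intersection of two valuated matroids. In particular it
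is not stably constructible, and Speyer's conjecture is false.
\end{theorem}

\begin{proof}
Stable sums commute with affine transformations. By Lemma~\ref{lem:cone} it is
therefore enough to show that $\nu=\nu_{x,s}$, with positive parameters, is not a
stable sum. Suppose that $\nu=\nu_1\vee\nu_2$.

Let $A=\{1,2,3,4\}$ and choose a partition $A=A_1\sqcup A_2$ with
$\nu(A)=\nu_1(A_1)+\nu_2(A_2)$. Both ranks are positive, so we can pick
$k\in A_1$ and $l\in A_2$. Let $i,j$ be the other two indices.

Let $w$ equal $x_i$ on $P_i$, $x_j$ on $P_j$, and zero elsewhere. The maximum of
$\nu^w$ is $x_i+x_j$. It is attained by the sets other than $P_i\cup P_j$ that
meet both $P_i$ and $P_j$ and contain neither $P_k$ nor $P_l$. So $M=M_w(\nu)$ is
the cycle matroid of a triangle in which two sides are the double edges $P_k$ and
$P_l$, and the third side is replaced by the two paths $P_i$ and $P_j$. It has no
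coloop, $A$ is a basis, and
\[
P_k,\qquad P_l,\qquad P_i\cup P_j,\qquad P_i\cup\{k,l\}
\]
are circuits.

By Lemma~\ref{lem:local}, $M$ is the union of $M_w(\nu_1)$ and $M_w(\nu_2)$, and
$A_1$ and $A_2$ are bases of these two matroids. In the notation of
\eqref{eq:union}, this gives $\rho_1(\{k\})=\rho_2(\{l\})=1$. Since
$\rho(P_k)=\rho(P_l)=1$, we get $\rho_2(\{k\})=\rho_1(\{l\})=0$. Apply
\eqref{eq:union} to the circuit $P_i\cup\{k,l\}$ and to its independent subsets
$P_ik$ and $P_il$:
\[
\rho_1(P_ik)+\rho_2(P_il)=3,\qquad
\rho_1(P_ik)+\rho_2(P_i)\ge3,\qquad
\rho_1(P_i)+\rho_2(P_il)\ge3.
\]
Subtracting the equation from the sum of the inequalities gives $\rho(P_i)\ge3$.
The function $\rho$ is monotone and submodular, so
\[
\rho(A)\le\rho(P_i\cup P_j\cup\{k,l\})
\le\rho(P_i\cup P_j)+\rho(P_i\cup\{k,l\})-\rho(P_i)\le3.
\]
But $A$ is independent, so $\rho(A)\ge4$. This is a contradiction.
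\end{proof}

\subsection{A certificate against realizability}

The identity in the next proof is the one behind the bundle theorem and the
non-representability of the V\'amos matroid. In the language of Fomin and
Pylyavskyy \cite{FP}, it comes from tiling the sphere by the faces of a cube.

\begin{proposition}\label{prop:cube}
Let $\nu$ have tree structure $\T$. If the smallest of its six parameters $s_{ij}$
occurs only once, then $\nu$ is realizable over no field. On the other hand,
$\nu_{x,s}$ with all ten parameters equal to $1$ is realizable over
$\mathbb{Q}((t))$.
\end{proposition}

\begin{proof}
Suppose that a matrix realizes $\nu$. Express its columns in the basis formed by
the columns $A=\{1,2,3,4\}$, and let $u_{ik}$ be the $k$th coordinate of column
$i'$. By Cramer's rule,
\[
\val u_{ik}=\nu(A)-\nu(A-k+i'),\qquad
\val(u_{ik}u_{jl}-u_{il}u_{jk})=\nu(A)-\nu(P_i\cup P_j).
\]
For each of the six sets $\{i,j\}$, order the indices so that $(i,j,k,l)$ is an
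even permutation, and put
\[
R_{ij}=\frac{u_{ik}u_{jl}}{u_{il}u_{jk}}.
\]
The two possible orderings give the same value. We have
\[
\val(R_{ij}-1)=\nu(A-l+i')+\nu(A-k+j')-\nu(A)-\nu(P_i\cup P_j)=s_{ij}>0.
\]

Each $u_{ik}$ with $i\ne k$ occurs in exactly two of these ratios, those indexed
by $\{i,j\}$ and $\{i,l\}$. The permutations $(i,j,k,l)$ and $(i,l,k,j)$ have
opposite signs, so it occurs once in a numerator and once in a denominator. Hence
$\prod R_{ij}=1$.

Write $R_{ij}=1+\varepsilon_{ij}$ and expand $\prod R_{ij}-1$. If the smallest
$s_{ij}$ occurs once, the corresponding $\varepsilon_{ij}$ is the only term of
least valuation. The expansion is then nonzero, a contradiction.

The realization in the second statement is given in Appendix~\ref{app:proofs}.
\end{proof}

\section{Beyond eight elements}\label{sec:beyond}

We now carry the example to all larger ranks and coranks. We then use additional
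trees to exclude the realizable part of its cone, and finally we repeat its local
pattern throughout a lattice.

\subsection{Generic extensions}

Let $\nu$ be a valuated matroid on $E$, let $p\in\R^E$, and let $z$ be a new
element. Define $\nu_p$ on $E+z$ to agree with $\nu$ on subsets of $E$, and set
\[
\nu_p(Xz)=\max_{a\in E\setminus X}\,\bigl(p_a+\nu(Xa)\bigr)
\qquad\text{for }X\in\textstyle\binom{E}{r-1}.
\]
Its dual is the restriction to $0/1$ vectors of the convolution of $\nu^*$, with
$z$ as a loop, and the point $(p,0)$. So $\nu_p$ is a valuated matroid. Call $p$
\emph{generic} if
\[
p_a+\nu(Xa)\ne p_b+\nu(Xb)\qquad\text{for all $X$ and all distinct }a,b\in E\setminus X.
\]
The next lemma is a version of Speyer's observation that transverse operations
preserve series-parallel cells.

\begin{lemma}\label{lem:extension}
If $\nu$ is series-parallel and $p$ is generic, then $\nu_p$ is series-parallel.
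\end{lemma}

\begin{proof}
Let $M=M_w(\nu_p)$ be connected. Replacing $\nu$ by $\nu^w$ and $p_a$ by
$p_a-w_a+w_z$ preserves genericity, so we may assume that $w=0$. Since $z$ is not
a coloop, $\max\nu_p=\max\nu$ and $N=M\setminus z$ equals $M_0(\nu)$.

Every $a\in E$ lies in a basis $Xa$ of $N$, and $\nu_p(Xz)\ge p_a+\max\nu$. Hence
$p_a\le0$. Put $F=\{a:p_a=0\}$. Then $Xz$ is a basis of $M$ exactly when $Xa$ is a
basis of $N$ for some $a\in F$.

If $a$ and $b$ are distinct elements of one component of $N$, they lie on a common
circuit, so $Xa$ and $Xb$ are both bases for some $X$. By genericity they are not
both in $F$. Since $M$ is connected, $F$ meets every component of $N$. So $F$ has
exactly one element in each component.

Represent each component of $N$ by a connected graph with no $K_4$ minor. Glue
these graphs in a chain at single vertices, so that $F$ becomes a path, and let
the edge $z$ join the ends of this path. The spanning trees of the resulting graph
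are the bases of $M$ described above. The graph is obtained from the cycle $F+z$
by gluing a graph with no $K_4$ minor along each edge of $F$. It therefore has no
$K_4$ minor, and $M$ is series-parallel.
\end{proof}

\begin{theorem}\label{thm:threshold}
For $1\le r\le n-1$ the following are equivalent.
\begin{itemize}
\item[(i)] Every series-parallel valuated matroid of rank $r$ on $n$ elements is
stably constructible.
\item[(ii)] Every series-parallel valuated matroid of rank $r$ on $n$ elements is
realizable.
\item[(iii)] $\min(r,n-r)\le3$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:small} shows that (iii) implies (i), and
Lemma~\ref{lem:realizable} shows that (i) implies (ii).

Let $r\ge4$ and $n-r\ge4$. Start from a non-realizable $\nu_{x,s}$. Make $n-r-4$
generic extensions, dualize, make $r-4$ generic extensions, and dualize again. The
result has rank $r$ on $n$ elements and is series-parallel by
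Lemma~\ref{lem:extension}. It is not realizable, because $\nu_{x,s}$ is recovered
from it by deletions and dualizations, and these preserve realizability.
\end{proof}

\subsection{A tree structure with no realizable point}

The tree structure $\T$ does not compare the parameters $s_{ij}$ with each other.
One additional element can force such a comparison. The proof is a Farkas
certificate made of three quartets.

\begin{theorem}\label{thm:type}
There is a series-parallel valuated matroid of rank $4$ on $13$ elements such that
no valuated matroid with the same tree structure is realizable over any field.
\end{theorem}

\begin{proof}
Start from $\nu_{x,s}$ with all $x_i=1$ and
\[
s_{12}=1,\qquad s_{13}=s_{14}=s_{23}=s_{24}=2,\qquad s_{34}=3.
\]
Each of the five triples
\[
(i,j,k)=(1,2,3),\ (1,2,4),\ (2,1,3),\ (2,1,4),\ (3,1,4)
\]
satisfies $s_{ij}<s_{ik}$. For each in turn, let $b=i'$ and $c=l$, and add an
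element $z$ by a generic extension. Take $p_b=0$ and $p_c=-\theta$, where
$1+s_{ij}<\theta<1+s_{ik}$. Take all other coordinates of $p$ so negative that
they affect $\nu_p(Xz)$ only when $X$ contains both $b$ and $c$. Genericity
excludes only finitely many values of each difference $p_a-p_{a'}$, so such a $p$
exists. Let $\nu$ be the result of the five extensions. It is series-parallel by
Lemma~\ref{lem:extension}.

Fix one triple and its element $z$. Put $S=\{i,j\}$ and $S'=\{i,k\}$. By
construction,
\[
\nu(Sbz)=\nu(Sbc)-\theta,\qquad \nu(Scz)=\nu(Sbc),
\]
and the same holds for $S'$. Also $\nu(Scj')=\nu(S'ck')=-1$,
$\nu(Sbj')=-2-s_{ij}$ and $\nu(S'bk')=-2-s_{ik}$. By the choice of $\theta$, the
function $\mu=\nu$ satisfies
\begin{align*}
\mu(Sbz)+\mu(Scj')&<\mu(Scz)+\mu(Sbj'),\\
\mu(S'cz)+\mu(S'bk')&<\mu(S'bz)+\mu(S'ck'),\\
\mu(Scz)+\mu(S'bz)&=\mu(Sbz)+\mu(S'cz).
\end{align*}
Each line compares two sums of one quartet, taken over $S$, $S'$ and $\{i,z\}$
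respectively. So all three lines hold for every $\mu$ with the tree structure of
$\nu$. Adding them cancels the terms that contain $z$ and leaves
\[
\mu(Scj')+\mu(S'bk')<\mu(Sbj')+\mu(S'ck').
\]

By Lemma~\ref{lem:cone}, the restriction of $\mu$ to the original eight elements
is an affine transformation of some $\nu_{\tilde x,\tilde s}$. Both sides of the
last inequality use the same multiset of elements, so the affine part cancels, and
the inequality says that $\tilde s_{ij}<\tilde s_{ik}$. The five triples give
\[
\tilde s_{12}<\min(\tilde s_{13},\tilde s_{14},\tilde s_{23},\tilde s_{24}),
\qquad \tilde s_{13}<\tilde s_{34}.
\]
Thus $\tilde s_{12}$ is the unique minimum. By Proposition~\ref{prop:cube} the
restriction is not realizable, and hence neither is $\mu$.
\end{proof}

\subsection{Cones of quartic dimension}

We replace the four pairs by five large groups. The construction lowers a concave
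function on the words of a code, as Hajek \cite{Hajek} does for substitutes, and
the code is defined by a checksum of Graham--Sloane type \cite{GS}. The concave
part is in the style of Speyer's tree spaces. What is special about five groups is
that the code splits \emph{every} quartet that the concave part leaves unsplit.

\begin{theorem}\label{thm:dimension}
Let $r\ge25$, $n\ge2r$ and $q=\lfloor2r/25\rfloor$. There is a tree structure in
rank $r$ on $n$ elements whose cone has dimension at least
$q^3\lfloor q/5\rfloor$ and consists of series-parallel valuated matroids. For
$n=2r$ this dimension is $\Omega(n^4)$, while the stably constructible valuated
matroids lie in a fan of dimension $n^2/4+1$.
\end{theorem}

\begin{proof}
Partition $E$ into groups $U_1,\dots,U_5$ of size at least $\lfloor n/5\rfloor$,
and order each group. Let $\mathcal L$ consist of all initial segments of the
groups that have at least two elements. For an $r$-set $B$, let
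$\kappa(B)=(|B\cap U_1|,\dots,|B\cap U_5|)$. Let $W$ be the set of those vectors
$\kappa(B)$ whose checksum $\sum_{m=1}^5 m\kappa_m$ is divisible by $5$. For
$s\in(0,\frac12)^W$, extended by zero outside $W$, define
\[
\nu_s(B)=-\sum_{U\in\mathcal L}\binom{|B\cap U|}{2}-s_{\kappa(B)}.
\]
Fix a quartet over a set $S$. Up to a constant that is the same for all three
sums, the first term of $\nu_s$ contributes $-\pi(ab|cd)$ to
$\nu_s(Sab)+\nu_s(Scd)$, where
\[
\pi(ab|cd)=|\{U\in\mathcal L:a,b\in U\}|+|\{U\in\mathcal L:c,d\in U\}|.
\]

Suppose first that the quartet meets four different groups. Then $\pi=0$. Two sets
that occur in different sums differ by exchanging elements of two different
groups, so their checksums differ modulo $5$. Hence at most one sum involves $W$.
The pairwise sums of $0,1,2,3$ cover all residues modulo $5$, and every
four-element set of residues is a translate of $\{0,1,2,3\}$. Hence exactly one
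sum involves $W$. That sum is strictly smaller than the other two, which are
equal.

Otherwise, take a minimal $U\in\mathcal L$ that contains at least two elements of
the quartet. It contains exactly two, say $a$ and $b$. Every member of
$\mathcal L$ contains $U$, is contained in $U$, or is disjoint from $U$. It
follows that
\[
\pi(ab|cd)-1\ \ge\ \pi(ac|bd)=\pi(ad|bc).
\]
Since $a$ and $b$ lie in one group, $\kappa(Sac)=\kappa(Sbc)$ and
$\kappa(Sad)=\kappa(Sbd)$. So the last two sums in \eqref{eq:sums} are equal. The
terms in $s$ lower each sum by less than $1$, and therefore the split is $ab|cd$.

Thus all the functions $\nu_s$ are valuated matroids with one and the same tree
structure, and every quartet has a split. Among any six elements, two lie in one
group. A minimal $U\in\mathcal L$ containing at least two of the six contains
exactly two, and by the previous paragraph these satisfy condition (b) of
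Lemma~\ref{lem:test}. Both conditions of that lemma depend only on the tree
structure, so the whole cone is series-parallel. Its dimension is at least $|W|$.

The interval $[4r/25,6r/25]$ contains $q$ consecutive integers. Choose
$\kappa_1,\dots,\kappa_4$ among them and put $\kappa_5=r-\kappa_1-\dots-\kappa_4$.
All five numbers lie between $0$ and $9r/25\le\lfloor n/5\rfloor$, so this vector
is $\kappa(B)$ for some $B$. For each choice of $\kappa_2,\kappa_3,\kappa_4$, at
least $\lfloor q/5\rfloor$ values of $\kappa_1$ make the checksum divisible by
$5$. Hence $|W|\ge q^3\lfloor q/5\rfloor$. The last statement follows from
Lemma~\ref{lem:realizable}.
\end{proof}

\subsection{Where the counterexample comes from}

The method of \cite{BPL} suggests looking for trees whose integrability conditions
behave unexpectedly. There, the conditions force a label to be twice another
quantity. Here we look for conditions that are linearly dependent.

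Once the four pairs are made into cherries, six equations remain, namely
\eqref{eq:int}. They have rank five, and this accounts for the extra dimension of
the cone. For an actual matrix, the same dependence is the identity
$\prod R_{ij}=1$, which also constrains the lower-order terms
$\varepsilon_{ij}$. The trees record the valuations of these terms as six
independent edge lengths, and so they miss the constraint.

\section{Conclusion}\label{sec:conclusion}

Having only series-parallel cells does not make a tropical linear space
constructible or realizable. Both implications fail in rank $4$ on $8$ elements,
and they fail in every rank and corank that are at least $4$.

Two questions remain. In rank or corank at most three,
Proposition~\ref{prop:small} uses stable operations, and we do not claim that they
can always be chosen transverse. Also, we do not know the largest dimension of a
series-parallel cone. Theorem~\ref{thm:dimension} gives a quartic lower bound,
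while the general upper bound of Pendavingh \cite{Pendavingh} is exponential for
$n=2r$.

\appendix
\section{Deferred Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:realizable}]
Let $K$ be the field of Hahn series over $\mathbb C$, with value group $\R$. We
show by induction that every stably constructible valuated matroid is realizable
over some field $K(y_1,\dots,y_m)$ with the Gauss valuation. Under this valuation,
a polynomial has the least valuation of its coefficients.

Points are realizable over $K$. The maximal minors of a subspace and of its
orthogonal complement agree on complementary sets, up to signs and a common
factor. So duality preserves realizability over any given field. This covers
hyperplanes, and reduces stable intersections to stable sums.

Let matrices $Q_1$ and $Q_2$ over a common field realize $\nu_1$ and $\nu_2$.
Multiply each column $e$ of $Q_2$ by a new indeterminate $y_e$, and place the
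result below $Q_1$. By Laplace expansion, the minor on $B$ is
\[
\sum_{B=B_1\sqcup B_2}\pm\det(Q_1)_{B_1}\,\det(Q_2)_{B_2}\prod_{e\in B_2}y_e .
\]
The monomials are distinct, so its Gauss valuation is $-(\nu_1\vee\nu_2)(B)$.
\end{proof}

\begin{proof}[Proof of the second statement of Proposition~\ref{prop:cube}]
Let column $i$ be the unit vector $e_i$, and let column $i'$ be
\[
e_i+t\sum_{k\ne i}(1+ik\,t)\,e_k,
\]
where $ik$ is the product of the two indices.

If $B$ has one element from each pair, its minor is $\pm1$ modulo $t$. Suppose
that $B$ contains exactly one pair $P_i$ and misses $P_l$. Subtract column $i$
from column $i'$ and divide the latter by $t$. Modulo $t$, the columns become
$e_i$, $e_j$, $e_k$ and $e_j+e_k+e_l$, so the original minor has valuation $1$.
Finally, the minor on $P_i\cup P_j$ is
\[
\pm t^2\bigl((1+ik\,t)(1+jl\,t)-(1+il\,t)(1+jk\,t)\bigr)=\pm(i-j)(k-l)\,t^3,
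\]
which has valuation $3$. These are the values in Figure~\ref{fig:nu} with all
parameters equal to $1$.
\end{proof}

\end{document}
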